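# Defective Quantum Chips Achieve Nearly the Error Scaling of a Perfect Chip

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a bounded-degree chip of $N$ noisy qubits on which a small constant fraction of the qubits and couplers is permanently dead. To our knowledge, a threshold theorem for this setting has been proved only for the surface code. We prove one for every CSS low-density parity-check code whose distance is at least a suitable power of $\log N$, and more generally for CSS circuits with local detectors. The protocol needs no spare qubits and keeps every logical qubit. It simulates dead components classically, at the price of dephasing in a basis of our choice. We enclose the damage in preservation regions and control their clusters by percolation. A circuit of fault distance $d$ then fails with probability exponentially small in $d/\log^5N$. Memories built from asymptotically good codes, or from geometrically local codes of polynomial distance, keep an exponent linear in $d$, as on a perfect chip. On an $L\times L$ square lattice, the surface code with a matching decoder achieves a logical error rate $e^{-\Omega(L)}$ whenever the working hardware is supercritical for percolation.

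## I. Introduction

The threshold theorem [2] says that sufficiently weak noise does not limit the length of a quantum computation. Dennis, Kitaev, Landahl and Preskill [3] showed that a surface code of distance $d$ fails with probability exponentially small in $d$, even with noisy measurements. Kovalev and Pryadko [4] and Gottesman [5] extended this to all low-density parity-check (LDPC) codes. These now include codes of constant rate and linear distance [6].

All of these results require each component to work most of the time. A fabrication defect fails at every step, so it is not covered by them. The usual remedy multiplies the checks around a missing qubit into one larger check [7]. Auger et al. [8] studied this remedy for permanent defects. Its weakness is that a large chip contains large clusters of defects, and the product of many noisy outcomes carries almost no information.

Strikis, Benjamin and Brown [9] overcame this for the surface code. Building on schedule-induced gauge fixing [10], they alternate $X$ and $Z$ measurements around each cluster, with a period that grows with the cluster. They prove a threshold at small defect rates. Their analysis uses the hierarchical method of [11], [12], which relies on Euclidean geometry and yields a stretched exponential failure bound. Later work has improved the circuits for surface codes [13], [14], [15] and Floquet codes [16], and has examined individual LDPC chips with dead checks [17].

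This leaves a basic question. Does the threshold theorem for general LDPC codes survive a constant density of fabrication defects, and with what error exponent? The codes of greatest asymptotic interest have expanding Tanner graphs, where the Euclidean method does not apply.

Our starting point is an idea from wireless networks. Jeon, Devroye, Vu, Chung and Tarokh [1] place a *preservation region* around each of a sparse set of known obstacles. They use percolation to control the clusters of these regions, and conclude that working around the obstacles does not change the scaling law. We apply this plan to dead components. Two new difficulties arise: the defect density does not vanish, so clusters of every size occur, and each obstacle extends through all of time.

We make three assumptions: (1) the defect locations are known, (2) classical processing is noiseless, and (3) the circuit is of CSS type. Under them we answer the question affirmatively. A dead component can be simulated so that it causes only $X$ errors or only $Z$ errors. Alternating between the two choices cuts each obstacle into finite blocks of spacetime. We then count the trees along which faults can join these blocks. A branch that leaves a block must cross its preservation region, and this cost outweighs the number of ways to leave.

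The growing alternation period is due to [9], [10], and sorting defects into levels goes back to [11]. Counting connected fault sets follows [3], [4], [5], and connected sets with a prescribed fraction of faults were used in [18]. The coarse-graining in Section IV is standard in percolation and was applied to cluster states in [19].

Section II gives the model. Section III treats arbitrary bounded-degree chips, and Section IV treats the square lattice. Section V concludes. The lemmas are proved in the Appendix.

## II. System Model

Logarithms are to base two. An event holds with high probability (w.h.p.) if its probability over the defects tends to one as $N\to\infty$.

A random set $Z$ is *locally stochastic with rate $r$* if $\mathbb P(A\subseteq Z)\le r^{|A|}$ for every fixed set $A$. We use the following fact several times. Suppose each element of $Z$ marks at most $a$ objects, and each object can be marked by at most $b$ elements. Then the marked set is locally stochastic with rate
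$$2^b r^{1/a}. \tag{1}$$
Indeed, marking all of $A$ requires at least $|A|/a$ of the at most $b|A|$ relevant elements.

### A. Chip Geometry

A chip is a graph $G$ with $N$ vertices and maximum degree $\Delta$. Its vertices are qubits and its edges are couplers. The set of dead components is locally stochastic with rate $\delta$, which includes independent defects.

A coupler is *unusable* if it is dead or has a dead end. A qubit is *damaged* if it is dead or is an end of an unusable coupler. By (1), the set $D$ of damaged qubits is locally stochastic with a rate $\delta'$ that tends to zero with $\delta$.

A family of chips has *polynomial growth* if, for some fixed $g$, every ball of radius $r\ge1$ has at most $(2r)^g$ qubits. This holds for geometrically local hardware in any fixed dimension.

### B. Circuits and Failure Probabilities

In each step of a *CSS circuit*, every qubit idles, is prepared or measured in the $X$ or $Z$ basis, or takes part in a CNOT along a coupler. The *site* $(v,t)$, for $1\le t\le T$, is qubit $v$ just before step $t$. As usual, any encoded input is supplied without noise, and any encoded output receives a noiseless syndrome measurement in the last step.

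We use the local stochastic noise model of [5]. The faulty operations form a locally stochastic set with rate $\epsilon$ and act arbitrarily. Each fault is equivalent to errors on at most two sites. Hence the set $F$ of faulty sites is locally stochastic with a rate $p=O(\sqrt\epsilon)$. By linearity, it suffices to correct every Pauli error supported on $F$.

Errors of types $X$ and $Z$ propagate separately, so we describe only the first. An error pattern is a binary vector $x$ indexed by sites. The circuit defines two linear maps:

- $\sigma(x)$ lists the *detectors*, the parities of outcomes that vanish in an error-free run.
- $\lambda(x)$ is the effect on the logical qubits and logical outcomes.

Decoding succeeds if $\lambda(x)$ is inferred from $\sigma(x)$. We write $P_{\rm fail}$ for the probability that this fails for either error type.

**Definition 1.** A circuit is *$\rho$-local* if any two sites on which the same detector depends are within distance $\rho$, both in $G$ and in time.

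**Definition 2.** A pattern $y$ is *harmful* if $\sigma(y)=0$ and $\lambda(y)\ne0$. The *fault distance* $d$ is the least number of sites in a harmful pattern of either type. The *spatial distance* $d_s$ is the least number of distinct qubits involved in one.

The main example is a CSS LDPC memory of code distance $d_{\rm code}$. Here $G$ is the Tanner graph, with one ancilla per check. Each cycle measures the $X$ checks and then the $Z$ checks, and a detector compares consecutive outcomes of one check. This circuit is $O(\Delta)$-local. Errors on a given qubit reach at most $\Delta$ data qubits, so
$$d_{\rm code}/\Delta\le d_s\le d\le d_{\rm code}. \tag{2}$$
Lattice surgery between surface codes is another example of a local CSS circuit.

On a perfect chip, the counting argument of [4], [5] gives
$$P_{\rm fail}=O(NT)\,(p/p_1)^{d/2} \tag{3}$$
for small $p$, where $p_1$ depends only on $\Delta$ and $\rho$. This is our benchmark.

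### C. Controller Behavior

The controller knows the dead components and has noiseless classical computation and communication. It may add single-qubit measurements and Pauli gates on working qubits. It has no extra qubits or couplers.

A dead qubit is represented by a classical description of an $X$ or $Z$ eigenstate. For an encoded input, the noiseless encoder measures this qubit to supply the description. The noiseless final step uses the state described. Circuits without encoded inputs or outputs need neither convention.

## III. Chips of Bounded Degree

### A. Main Results

*Fix $\Delta$ and $\rho$. There is $p_0>0$ such that, for all sufficiently small $\delta$, the chip w.h.p. runs a $\rho$-local CSS circuit with*
$$P_{\rm fail}\le 2NT\,(p/p_0)^{d_*/2}\qquad\text{for all }p\le p_0, \tag{4}$$
*where $d_*$ is as follows.*

*(a) If $d\ge\log^6N$, then $d_*=d/\log^5N$.*

*(b) If $d_s\ge\gamma N$ for a fixed $\gamma>0$, then $d_*=(1-\eta)d_s$.*

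*(c) If the chips have polynomial growth and $d_s$ grows faster than every power of $\log N$, then $d_*=(1-\eta)d_s$.*

*Here $\eta\in(0,1)$ is arbitrary. The permitted $\delta$ depends on $\Delta$ and $\rho$, and on $\eta,\gamma,g$ where these appear. The protocol at most doubles the depth of the circuit.*

Part (a) is a threshold theorem for general CSS LDPC codes on defective hardware. By (2), part (b) shows that an asymptotically good code stores $\Theta(N)$ logical qubits with failure probability $Te^{-\Omega(N)}$. Part (c) covers surface codes, color codes and higher-dimensional toric codes. In (b) and (c), the fraction of spatial distance lost tends to zero with $\delta$.

### B. Chip Protocol

*1) Clusters and levels.* Let $\Gamma$ be the graph joining qubits at distance at most $\rho$ in $G$, and let $\Lambda\ge2$ bound its degree. Put $D_0=D$. For $j=0,1,2,\ldots$ proceed as follows.

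- Form $\Gamma_j$ from $\Gamma$ by contracting each cluster settled at a level below $j$ to one vertex.
- Call two qubits *$j$-close* if a path in $\Gamma_j$ joins them and contains fewer than $2^j$ undamaged qubits.
- Partition $D_j$ into *$j$-clusters*, the classes generated by $j$-closeness on $D_j$.
- A $j$-cluster with at most $4^j$ qubits is *settled at level $j$*. The other $j$-clusters form $D_{j+1}$.

The settled clusters partition $D$. Let $J$ be the highest level used, with $J=0$ if $D$ is empty.

*2) Modes.* Step $t$ belongs to *round* $\lfloor t/\rho\rfloor$. In round $r$, a cluster of level $j$ is in *$X$ mode* if $\lfloor r/4^j\rfloor$ is even, and in *$Z$ mode* otherwise.

*3) Replacement of dead components.*

- Before each step, the controller simulates a measurement of each dead qubit in the basis of its mode.
- It also simulates the circuit's own preparations and measurements on dead qubits. A measurement in the basis opposite to the stored one returns a fair random bit.
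- For a CNOT on an unusable coupler, it measures the working ends in the basis of their mode. It computes the action of the CNOT on the two known bits. It then updates each end, by a Pauli gate or by changing the stored bit.
- All other operations are unchanged.

**Lemma 1.** *The protocol implements the original noisy circuit with additional Pauli errors on damaged qubits. These errors are of type $X$ at sites in $X$ mode and of type $Z$ at sites in $Z$ mode.*

When decoding $X$ errors, we therefore call a site *erased* if its qubit is damaged and in $X$ mode. Every other site is *ordinary*. An error at an ordinary site must lie in $F$. We specify the decoder once the necessary counting is in place.

### C. Error Analysis and its Asymptotic Behavior

*1) Preservation regions.* A set of qubits is *dense* if it is connected in $\Gamma$ and at least one seventh of it is damaged. The *preservation region* of a settled cluster $K$ is the union of the dense sets containing $K$. Let $U$ be the union of all preservation regions.

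**Lemma 2.** *Let $K$ be settled at level $j$. Its preservation region is connected, contains $K$, and contains every undamaged qubit that is $j$-close to a qubit of $K$. If $j\ge1$, then $|K|>4^{j-1}$.*

In particular $D\subseteq U$. The next lemma is the only use of the distribution of the defects.

**Lemma 3.** *For sufficiently small $\delta$, the following hold w.h.p.*

*(a) Every dense set has at most $\log N$ qubits.*

*(b) For fixed $\eta,\gamma>0$, we have $|U|\le\eta\gamma N$.*

*(c) Suppose the chips have polynomial growth and $s$ grows faster than every power of $\log N$. For fixed $\eta>0$, every connected set $A$ in $\Gamma$ with $|A|\ge s$ satisfies $|A\cap U|\le\eta|A|$.*

From now on we fix a chip with the properties needed in the case at hand. Lemmas 2 and 3(a) give
$$16^J\le16\log^2N. \tag{5}$$

*2) Blocks in spacetime.* Two sites are *adjacent* if their qubits are equal or adjacent in $\Gamma$ and their rounds differ by at most one. Sites that affect a common detector are adjacent.

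A *block of level $j$* consists of the sites of a level-$j$ cluster during one maximal run of $X$ mode. It has at most $\rho16^j$ sites, and the blocks partition the erased sites. Let $\mathcal G$ be the graph on sites with each block contracted to one vertex. Put $B=3\rho^2(\Lambda+1)$. In $\mathcal G$, an ordinary site has degree at most $B$, and a block of level $j$ has degree at most $B16^j$.

These degrees are unbounded, so the argument behind (3) does not apply. However, vertices of large degree are far apart.

**Lemma 4.** *Let a path in $\mathcal G$ start at a block of level at least $j$ and have no such block in its interior. Suppose it ends at another such block, or at an ordinary site whose qubit is outside $U$. Then it contains at least $2^j$ ordinary sites.*

Taking $j=0$ shows that distinct blocks are never adjacent.

By a *tree* we mean a rooted subtree of $\mathcal G$ whose root and leaves are ordinary. Its *weight* is its number of ordinary sites. A leaf is *inner* if its qubit lies in $U$. Put $\mu=256B^2$.

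**Lemma 5.** *The number of trees with a given root, weight $m$, and at most $k$ inner leaves is at most $\mu^m16^{kJ}$.*

Call a tree of weight $m$ with $k$ inner leaves *admissible* if $16^{kJ}\le\mu^{9m}$. By Lemma 5, there are at most $NT\mu^{10m}$ admissible trees of weight $m$. This small family is enough to witness every harmful pattern.

**Lemma 6.** *In each of the cases (a)–(c), for large $N$, every harmful pattern contains all the ordinary sites of some admissible tree of weight at least $d_*$.*

*3) Decoding.* A set of ordinary sites is *light* if it contains fewer than half of the ordinary sites of every admissible tree of weight at least $d_*$. The decoder searches for a pattern $x'$ that has the observed detectors and whose ordinary support is light. It outputs $\lambda(x')$.

**Theorem 1.** *In each of the cases (a)–(c), this protocol and decoder satisfy (4) w.h.p., with $p_0=(4\mu^{10})^{-2}$.*

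*Proof.* A fixed tree of weight $m$ has at least half of its ordinary sites in $F$ with probability at most $2^mp^{m/2}$. Thus the ordinary part of $F$ fails to be light with probability at most
$$NT\sum_{m\ge d_*}(2\mu^{10}\sqrt p)^m
=NT\sum_{m\ge d_*}2^{-m}(p/p_0)^{m/2}
\le NT(p/p_0)^{d_*/2}. \tag{6}$$

Suppose it is light. By Lemma 1, the true pattern $x$ has light ordinary support, so the decoder finds some $x'$. If $\lambda(x')\ne\lambda(x)$, then $x+x'$ is harmful. Lemma 6 gives an admissible tree of weight at least $d_*$ whose ordinary sites all lie in the support of $x$ or of $x'$. One of these supports contains at least half of them, which contradicts lightness.

The same argument, with the modes exchanged, handles $Z$ errors. Adding the two bounds gives (4). ∎

## IV. Chips on the Square Lattice

The decoder above is an exhaustive search. For the surface code we replace it by matching, and we also locate the critical defect rate.

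### A. Main Results

*For every $\eta\in(0,1)$ and sufficiently small $\delta$, the planar surface code of distance $\ell$ w.h.p. satisfies (4) with $d_*=(1-\eta)\ell$, using a polynomial-time decoder.*

*Next consider an $L\times L$ lattice in which either the couplers or the qubits are dead independently with probability $\delta$. Put $\delta_c=1/2$ for couplers and $\delta_c=1-p_c^{\rm site}\approx0.407$ for qubits. For every $\delta<\delta_c$ and sufficiently weak noise, the chip w.h.p. runs a surface code with failure probability $Te^{-\Omega(L)}$. For $\delta>\delta_c$, no protocol stores a qubit for more than polynomially many steps.*

### B. Chip Protocol

Use the standard layout on $\{0,\ldots,2\ell-2\}^2$. Data qubits have even coordinate sum. The $Z$ ancillas are at (odd, even) points and the $X$ ancillas at (even, odd) points. Each ancilla visits its neighbors in cyclic order.

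The decoding graph for $X$ errors has the detectors as nodes, together with terminals in columns $-1$ and $2\ell-1$. A terminal records the parity of the accumulated data errors in the neighboring boundary column. The value at the left terminal is $\lambda(x)$.

A single error flips either two nodes or none. For data qubits and $Z$ ancillas this is immediate. An error on an $X$ ancilla spreads to an arc of its plaquette and flips only the ends of that arc. Thus each site that has any effect is an edge, and the ends of this edge lie within one column of its qubit.

The decoder works as follows.

- For each block, merge the ends of all its edges into one node and add their detector values.
- Find a smallest set $E'$ of ordinary edges with the observed parity at each node that contains no terminal. This is a minimum-weight matching computation [3].
- Output the parity of $E'$ at the node containing the left terminal, plus the detector values merged into that node.

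### C. Error Analysis and its Asymptotic Behavior

**Lemma 7.** *For sufficiently small $\delta$, w.h.p. the two terminals remain distinct after merging. Moreover, the edges of any simple path between them are the ordinary sites of an admissible tree of weight at least $(1-\eta)\ell$.*

**Theorem 2.** *For sufficiently small $\delta$, the matching decoder w.h.p. satisfies (4) with $d_*=(1-\eta)\ell$.*

*Proof.* Let $E\subseteq F$ be the set of ordinary edges in the true pattern. Erased edges have become loops, so $E$ has the observed parities. Using $E$ in the last step of the decoder would give the correct answer.

If the decoder errs, then $E+E'$ has odd degree exactly at the two terminals, and so contains a simple path between them. Adding this path to $E'$ preserves the constraints. By minimality of $E'$, at least half of the path lies in $E$. Lemma 7 then shows that the ordinary part of $F$ is not light. Apply (6) to both error types. ∎

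We need two standard facts about bond and site percolation on $\mathbb Z^2$ [20], [21]. Above the critical probability, a $2M\times M$ rectangle has an open lengthwise crossing with probability tending to one as $M\to\infty$. Below it, the size of the cluster of a vertex has an exponential tail.

**Theorem 3.** *If $\delta<\delta_c$, there are $\epsilon_0,c>0$ such that w.h.p. the $L\times L$ chip stores a qubit for $T$ steps with $P_{\rm fail}\le Te^{-cL}$ whenever $\epsilon\le\epsilon_0$. The protocol is a surface code with constant-depth cycles and a matching decoder.*

*If $\delta>\delta_c$ and each qubit is fully depolarized independently with probability $\epsilon>0$ in each step, then w.h.p. every protocol has entanglement fidelity at most $1/2+o(1)$ after $L^C$ steps, for some $C=C(\delta,\epsilon)$.*

*Proof.* Let $\delta<\delta_c$. Divide the chip into $M\times M$ boxes, which will be the qubits of a coarse square lattice. A box is declared dead unless working paths cross it both horizontally and vertically. In each other box, choose an intersection of two such paths as its *home* qubit. A coarse coupler is declared dead unless a working path crosses the union of its two boxes lengthwise.

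Each declaration has probability at most some $q_M$ with $q_M\to0$. It shares a box with at most eight other declarations, so the coarse defects are locally stochastic with rate $q_M^{1/9}$. Fix $M$ large enough for Theorem 2 to apply with $\eta=1/2$.

For a usable coarse coupler, the crossings intersect and connect the two homes within their two boxes. A CNOT is performed by swapping along this connection and swapping back. Gates in the same coarse step use disjoint boxes, and faults within a gate affect only its own homes. Each coarse step therefore takes $O(M^2)$ physical steps, and (1) gives $p=O_M(\sqrt\epsilon)$. Theorem 2 with $\ell=\Theta(L/M)$ proves the first claim.

Now let $\delta>\delta_c$. W.h.p. every working component has $O(\log L)$ qubits. In each step a given component is entirely depolarized with probability at least $L^{-C'}$. After $L^{C'+1}$ steps, this has happened to every component with probability $1-o(1)$.

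Condition on the noise locations. Place the reference system and the components not yet entirely depolarized on one side, and everything else on the other. The state is always separable across this division. Indeed, components interact only by classical communication, and a component changes sides in a product state. In the end the reference is alone on its side, so the fidelity is at most $1/2$. ∎

## V. Conclusion

A small constant density of known fabrication defects does not destroy the threshold of CSS LDPC codes. For good codes and for geometrically local codes of polynomial distance, it costs only a small fraction of the spatial distance. On the square lattice, the surface code keeps exponential error suppression throughout the supercritical phase.

Several questions remain. We do not know whether the polylogarithmic loss in case (a) is necessary. Our general decoder is inefficient, as minimum-weight decoding of general LDPC codes is, and our constants are far from practical values. The simulation in Lemma 1 uses the CSS structure, so non-CSS checks and non-Clifford gates are not covered.

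## Appendix

### Proof of Lemma 1

Take the original circuit on a perfect chip. Before each step, insert a measurement in the mode basis on every dead qubit, and on both ends of every unusable coupler used in that step. Omit these outcomes from the record. A $Z$ measurement with its outcome omitted is the channel that applies $Z$ with probability $1/2$, and likewise for $X$. This circuit therefore has the errors stated in the lemma.

We check that the protocol implements it. Conditional on the omitted outcomes, each dead qubit is always in an $X$ or $Z$ eigenstate. The controller's rules reproduce preparations and measurements of such states.

The ends of an unusable coupler are adjacent damaged qubits. They lie in the same $0$-cluster and so have the same mode. A CNOT permutes the product basis in either mode. In the $Z$ basis it adds the control bit to the target, and in the $X$ basis it adds the target bit to the control. The controller performs exactly this permutation. Finally, a faulty replacement is an operation on the same two qubits, so it counts as a faulty CNOT. ∎

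### Proof of Lemma 2

For $1\le i\le j$, each $i$-cluster inside $K$ is a union of $(i-1)$-clusters. Each of these has more than $4^{i-1}$ qubits because it was not settled. This proves the last assertion.

Inside each such $i$-cluster, join its $(i-1)$-clusters in a spanning tree by paths in $\Gamma_i$, each with fewer than $2^i$ undamaged qubits. Call these paths the *links* of $K$. The total number of undamaged qubits on them is at most
$$\sum_{i\ge1}\frac{|K|}{4^{i-1}}\,2^i=4|K|.$$
A damaged qubit on a link from stage $i$ either belongs to a cluster settled below level $i$, or lies in $D_i$. In the second case it is $i$-close to an end of the link, and so belongs to $K$.

Let $\mathcal K$ be the smallest family of settled clusters that contains $K$ and every cluster met by a link of one of its members. Let $A$ consist of these clusters and the undamaged qubits on their links.

Every member of $\mathcal K$ lies in one component of $\Gamma[A]$, by induction on its level. Its $0$-clusters are connected in $\Gamma$, and a link through a contracted cluster of lower level can be routed within $A$ by the induction hypothesis. Hence $A$ is connected. Its undamaged qubits number at most four times its damaged qubits, so $A$ is dense.

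Now let $v$ be undamaged and $j$-close to a qubit of $K$, which forces $j\ge1$. Treat the path to $v$ as one more link and repeat the construction. The new link has fewer than $2^j\le2|K|$ undamaged qubits. The ratio of undamaged to damaged qubits is now at most six, so the resulting set is dense and contains $K\cup\{v\}$.

The preservation region is a union of connected sets containing $K$, so it is connected. ∎

### Proof of Lemma 3

Let $U_a$ be the union of the dense sets of size $a$, and let $b(r)$ be the largest size of a ball of radius $r$ in $\Gamma$. At most $\Lambda^{2a}$ connected sets of size $a$ contain a given qubit, since each is traced by a walk of length less than $2a$. Put $\theta=2\Lambda^2(\delta')^{1/7}$.

Consider $k$ qubits at mutual distance greater than $2a$. Connected sets of size $a$ containing them are disjoint. Summing over these sets and their damaged subsets shows that all $k$ qubits lie in $U_a$ with probability at most $\theta^{ak}$. Any set of at least $z$ qubits contains $k=\lceil z/b(2a)\rceil$ qubits separated in this way. Hence, for a fixed set $W$,
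$$\mathbb P(|W\cap U_a|\ge z)\le\left(\frac{e|W|\theta^a}{k}\right)^k. \tag{7}$$

*(a)* The probability of a larger dense set is at most $N\sum_{a>\log N}\theta^a$. This tends to zero if $\theta\le1/4$. We may now restrict attention to $a\le\log N$.

*(b)* Apply (7) with $W$ the whole chip and $z=\eta\gamma N/(2a^2)$. Since $b(2a)\le\Lambda^{2a+1}$, the bound is at most $(C\theta)^{ak}$ for some $C=C(\Lambda,\eta,\gamma)$. Take $\theta\le1/(2C)$. For each fixed $a$ we have $k\to\infty$, so $\sum_a2^{-ak}\to0$ by dominated convergence. Thus w.h.p.
$$|U|\le\sum_a\frac{\eta\gamma N}{2a^2}\le\eta\gamma N.$$

*(c)* Fix $u\ge s$ and $a\le\log N$. Put
$$z=\frac{\eta u}{2a^2},\qquad k=\Big\lceil \frac z{b(2a)}\Big\rceil,\qquad R=\Big\lceil\frac{2u}k\Big\rceil\le\frac{4a^2b(2a)}\eta+1.$$
A connected set $A$ of size $u$ is traced by a walk of length less than $2u$. Marking every $R$th position covers $A$ by a union $W$ of $k$ balls of radius $R$, with successive centers within distance $R$. There are at most $Nb(R)^k$ choices of $W$, and $|W|\le kb(R)$.

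By (7), the probability that some such $A$ has $|A\cap U_a|\ge z$ is at most $N(e\,b(R)^2\theta^a)^k$. Polynomial growth bounds $e\,b(R)^2$ by a fixed polynomial in $a$. For small $\theta$ the probability is therefore at most $N2^{-k}$. The assumption on $s$ gives $k\ge4\log N$ for large $N$, so we may take a union bound over $u$ and $a$. Summing $z$ over $a$ finishes the proof. ∎

### Proof of Lemma 4

Let the first block belong to the cluster $K$. For every $i\ge j$, the interior of the path projects to a walk in $\Gamma_i$, because all blocks in the interior have level below $j$. Each undamaged qubit on this walk comes from an ordinary site. There are three cases.

First suppose the path ends at an ordinary site with qubit $v\notin U$. Then $v$ is undamaged. Let $i\ge j$ be the level of $K$. If the path had fewer than $2^j$ ordinary sites, $v$ would be $i$-close to a qubit of $K$, contrary to Lemma 2.

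Next suppose it ends at a block of a different cluster $K'$. Let $i\ge j$ be the smaller of the two levels. Both clusters lie in $D_i$, and one of them is an entire $i$-cluster. No qubit of $K$ is therefore $i$-close to a qubit of $K'$, and the path has at least $2^i$ ordinary sites.

Finally suppose it ends at another block of $K$, and let $i\ge j$ be the level of $K$. Between the two blocks lies a complete run of $4^i$ rounds in which $K$ is in $Z$ mode. The modes of levels $0,\ldots,j-1$ are given by $j$ distinct binary digits of the round number, all of which vary freely within this run. Hence in $4^i2^{-j}\ge2^j$ of these rounds every level below $j$ is also in $Z$ mode. The rounds occupied by the path form an interval, so the path visits each of these rounds. It can do so only at ordinary sites. ∎

### Proof of Lemma 5

Every block in a tree has an ordinary child, so a tree of weight $m$ has at most $2m$ vertices.

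For $1\le j\le J$, let $n_j$ be the number of tree edges from a block of level at least $j$ to a child. From each such edge, follow a downward path until it reaches a leaf or another block of level at least $j$. These paths have disjoint sets of ordinary sites. At most $k$ of them end at inner leaves, and by Lemma 4 each of the others has at least $2^j$ ordinary sites. Therefore
$$n_j\le m2^{-j}+k,\qquad \sum_{j=1}^Jn_j\le m+kJ.$$
It follows that the product, over all non-root vertices, of the degree in $\mathcal G$ of the parent is at most
$$Q=B^{2m}16^{m+kJ}.$$

There are at most $4^{2m}$ shapes of ordered rooted trees with at most $2m$ vertices. Fix a shape and map it into $\mathcal G$, starting at the given root and sending each child to a uniformly random neighbor of its parent's image. Each tree of this shape that we wish to count arises with probability at least $1/Q$. There are thus at most $Q$ of them. The total is at most $16^mQ=\mu^m16^{kJ}$. ∎

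### Proof of Lemma 6

Split the support of a harmful pattern into connected components. No detector depends on two different components, so each component has $\sigma=0$. By linearity, some component $Y$ is harmful. Its image in $\mathcal G$ is connected.

*Cases (b) and (c).* The qubits of $Y$ form a connected set in $\Gamma$ of size at least $d_s$. By Lemma 3, at least $(1-\eta)d_s$ of them lie outside $U$. Choose a site of $Y$ on each of these qubits. The chosen sites are ordinary because $D\subseteq U$.

Take a minimal subtree of the image of $Y$ containing the chosen sites, and root it at one of them. All its leaves are chosen sites, so it has no inner leaves. It is admissible and has weight at least $(1-\eta)d_s$.

*Case (a).* Let $Y$ have $m_0$ ordinary sites. By (5), a block has at most $16\rho\log^2N<d$ sites, so $Y$ is not contained in one block. Every block that $Y$ meets is then adjacent to one of its ordinary sites. Thus
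$$d\le m_0\,(1+16\rho B\log^2N). \tag{8}$$

Let $h$ be the largest integer with $\mu^{2h}\le\log N$. It tends to infinity with $N$. A path is a tree with one leaf. By Lemma 5 and (5), the number of ordinary sites reachable from a given one by a path of weight at most $2h$ is at most
$$2\mu^{2h}16^J\le32\log^3N.$$
We can therefore greedily choose $k\ge m_0/(32\log^3N)$ ordinary sites of $Y$, no two of which are joined by such a path. By (8), $k\ge2$ for large $N$.

Take a minimal subtree of the image of $Y$ containing these sites, root it at one of them, and let $m$ be its weight. From each chosen site, walk along the tree toward another one and retain the first $h$ ordinary sites. The retained sets are disjoint, since an intersection would give a path of weight less than $2h$ between chosen sites. Hence $m\ge kh$. Together with (8) and $h\to\infty$, this gives $m\ge d/\log^5N$ for large $N$.

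The tree has at most $k$ leaves, and
$$16^J\le16\log^2N\le\mu^{4h+5}\le\mu^{9h}.$$
So $16^{kJ}\le\mu^{9m}$, and the tree is admissible. ∎

### Proof of Lemma 7

Apply Lemma 3(c) with $s=\ell/(\rho+1)$ and with $\eta'=\eta/(2\rho+2)$ in place of $\eta$. The terminals are separated by $\ell$ even columns, and an edge of the decoding graph crosses at most one of them.

Suppose the edges of a block have ends on both sides of an even column. The preservation region of its cluster is connected in $\Gamma$, so it contains a qubit within distance $\rho$ of that column. Any qubit is within distance $\rho$ of at most $\rho+1$ even columns. A block touching both terminals would thus give a connected subset of $U$ of size at least $s$, which Lemma 3(c) excludes. Distinct blocks share no detector because they are not adjacent. Hence the terminals remain distinct.

Consider a simple path with $m$ edges between the merged terminals. Consecutive edges either share a detector or are both adjacent to one block, and no block is used twice. The edges are therefore the ordinary sites of a path in $\mathcal G$.

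Let $A$ consist of the qubits of these edges and the preservation regions of the blocks used, including any block through which the first or last edge reaches its terminal. This set is connected in $\Gamma$. Each even column is crossed by one of the edges or within one of these blocks. Writing $u=|A\cap U|$, we obtain
$$|A|\ge s,\qquad \ell\le m+(\rho+1)u.$$
Lemma 3(c) gives $u\le\eta'|A|\le\eta'(m+u)$, so $u\le2\eta'm$. Thus $\ell\le(1+\eta)m$, and $m\ge(1-\eta)\ell$. The path has one leaf, so by (5) it is admissible for large $\ell$. ∎

## References

[1] S.-W. Jeon, N. Devroye, M. Vu, S.-Y. Chung, and V. Tarokh, "Cognitive networks achieve throughput scaling of a homogeneous network," arXiv:0801.0938.

[2] D. Aharonov and M. Ben-Or, "Fault-tolerant quantum computation with constant error rate," *SIAM J. Comput.*, vol. 38, 2008.

[3] E. Dennis, A. Kitaev, A. Landahl, and J. Preskill, "Topological quantum memory," *J. Math. Phys.*, vol. 43, 2002.

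[4] A. A. Kovalev and L. P. Pryadko, "Fault tolerance of quantum low-density parity check codes with sublinear distance scaling," *Phys. Rev. A*, vol. 87, 020304, 2013.

[5] D. Gottesman, "Fault-tolerant quantum computation with constant overhead," *Quantum Inf. Comput.*, vol. 14, 2014.

[6] P. Panteleev and G. Kalachev, "Asymptotically good quantum and locally testable classical LDPC codes," in *Proc. STOC*, 2022.

[7] T. M. Stace, S. D. Barrett, and A. C. Doherty, "Thresholds for topological codes in the presence of loss," *Phys. Rev. Lett.*, vol. 102, 200501, 2009.

[8] J. M. Auger, H. Anwar, M. Gimeno-Segovia, T. M. Stace, and D. E. Browne, "Fault-tolerance thresholds for the surface code with fabrication errors," *Phys. Rev. A*, vol. 96, 042316, 2017.

[9] A. Strikis, S. C. Benjamin, and B. J. Brown, "Quantum computing is scalable on a planar array of qubits with fabrication defects," *Phys. Rev. Applied*, vol. 19, 064081, 2023.

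[10] O. Higgott and N. P. Breuckmann, "Subsystem codes with high thresholds by gauge fixing and reduced qubit overhead," *Phys. Rev. X*, vol. 11, 031039, 2021.

[11] P. Gács, "Reliable computation with cellular automata," *J. Comput. Syst. Sci.*, vol. 32, 1986.

[12] S. Bravyi and J. Haah, "Quantum self-correction in the 3D cubic code model," *Phys. Rev. Lett.*, vol. 111, 200501, 2013.

[13] D. M. Debroy et al., "LUCI in the surface code with dropouts," *Quantum*, vol. 9, 1936, 2025.

[14] C. Leroux and J. K. Iverson, "Snakes and ladders: Adapting the surface code to defects," *PRX Quantum*, vol. 6, 040302, 2025.

[15] J. M. Drouet et al., "Error correction on an array of superconducting qubits with defective components," arXiv:2607.12118.

[16] C. McLauchlan, G. P. Gehér, and A. E. Moylett, "Accommodating fabrication defects on Floquet codes with minimal hardware requirements," *Quantum*, vol. 8, 1562, 2024.

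[17] B. Cheng, N. Guo, and F. Pan, "Certifying quantum code and circuit distances at scale," arXiv:2611.08247.

[18] O. Fawzi, A. Grospellier, and A. Leverrier, "Efficient decoding of random errors for quantum expander codes," in *Proc. STOC*, 2018.

[19] K. Kieling, T. Rudolph, and J. Eisert, "Percolation, renormalization, and quantum computing with nondeterministic gates," *Phys. Rev. Lett.*, vol. 99, 130501, 2007.

[20] H. Kesten, *Percolation Theory for Mathematicians*. Birkhäuser, 1982.

[21] G. Grimmett, *Percolation*, 2nd ed. Springer, 1999.
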